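\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\mS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bn}{\mathbf n}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sM}{\mathsf M}
\newcommand{\sB}{\mathsf B}
\newcommand{\R}{\mathbb R}
\newcommand{\Li}{L^\infty_T}
\newcommand{\Lt}{L^2_T}
\newcommand{\Lx}{L^\infty_{T,x}}
\newcommand{\Hc}[1]{H^{#1}_{co}}
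\newcommand{\Wc}[1]{W^{#1,\infty}_{co}}

\title{A short proof of the uniform low Mach number estimates for the free surface Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a shorter proof of the theorem of Masmoudi, Rousset and Sun on the regularity, uniformly in the Mach number $\ep$, of three-dimensional compressible viscous flows with a free surface and acoustic waves of size $\sqrt\ep$. All their bounds are recovered under their hypotheses. The pressure is replaced as an unknown by the normal stress, which vanishes on the surface. The proof then reduces to two energy identities, one scalar elliptic problem, a damped transport equation and the heat kernel of a half-line.
\end{abstract}
\maketitle

\section{Introduction}
A barotropic viscous fluid with Mach number $\ep\in(0,1]$ fills the layer
$\Omega_t=\{(y,z)\in\R^2\times\R:\ -1<z<h(t,y)\}$. Its density and velocity obey
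\begin{equation}\label{CNS}
\pt\rho+\dv(\rho\mathbf u)=0,\qquad
\rho(\pt\mathbf u+\mathbf u\cdot\na\mathbf u)-\dv\cL\mathbf u+\ep^{-2}\na P(\rho)=0 .
\end{equation}
Here $\cL\mathbf u=\mu(\na\mathbf u+\na\mathbf u^T)+\lambda\dv\mathbf u\,I$ with $\mu>0$ and $2\mu+3\lambda>0$, and $P$ is smooth with $P'>0$. The surface moves with the fluid, and the stress on it balances a constant pressure $\ep^{-2}P(\bar\rho)$. On the bottom, a slip condition with friction coefficient $a\in\R$ is imposed.

The study of strong solutions as $\ep\to0$ goes back to Ebin \cite{Eb}, Klainerman--Majda \cite{KM} and Ukai \cite{Uk}. Weak solutions were treated by Lions--Masmoudi \cite{LM}. Near a fixed wall, the acoustic waves create a boundary layer. Uniform conormal estimates for general data and slip conditions were obtained in \cite{MRS1,Sun}; see \cite{GJJO} for recent progress on no-slip conditions with well-prepared data. Free boundaries were considered in \cite{LL,DL,LZ} for inviscid fluids, and in \cite{Ou} for viscous fluids in one dimension.

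For \eqref{CNS}, the uniform estimates are due to Masmoudi, Rousset and Sun \cite{MRS}, and we know of no other proof. Our purpose is to give a simpler one. We use no statement of \cite{MRS}. The ideas that we borrow from it are listed in Section \ref{sketch}.

\subsection{The system in a fixed domain}
Let $\mS=\R^2\times(-1,0)$. As in \cite{MRS}, we map $\mS$ onto $\Omega_t$ by $(y,z)\mapsto(y,\vp)$, where
\[
\vp=z+(1+z)\eta,\qquad \hat\eta(t,\xi,z)=e^{-\kappa(1+|\xi|^2)z^2}\hat h(t,\xi),
\]
and $\kappa>0$ is fixed. Put $J=\p_z\vp$ and $\bN=(-\p_1\vp,-\p_2\vp,1)^T$. The physical gradient becomes
\[
\na^\vp=(\p_1,\p_2,0)^T+J^{-1}\bN\p_z .
\]
From now on $\cL$ is formed with $\na^\vp$. Let $u$ be the velocity in these coordinates, and set
\begin{gather*}
\sigma=\frac{P(\rho)-P(\bar\rho)}{\ep},\quad p=\frac\sigma\ep,\quad \gamma=\rho P'(\rho),\quad d=\dv^\vp u,\quad \omega=\curl^\vp u,\\
b=\big(u_1,u_2,J^{-1}(u\cdot\bN-\pt\vp)\big),\qquad D_t=\pt+b\cdot\na .
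\end{gather*}
The problem reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\ep^2D_tp+\gamma d=0,\qquad \rho D_tu-\dv^\vp\cL u+\na^\vp p=0&&\text{in }\mS,\\
&\pt h=u\cdot\bN,\qquad (\cL u)\bN=p\bN&&\text{on }\{z=0\},\\
&u_3=0,\qquad \mu J^{-1}\p_zu_i=au_i\quad(i=1,2)&&\text{on }\{z=-1\}.
\end{aligned}\right.
\end{equation}
Observe that $b_3=0$ on $\p\mS$.

\subsection{Conormal spaces and notations}
Throughout, $\delta=\sqrt\ep$. The commuting vector fields are
\[
Z_0=\ep\pt,\quad Z_1=\p_1,\quad Z_2=\p_2,\quad Z_3=\phi(z)\p_z,\qquad \phi=z(1+z)/(2-z)^2,
\]
and $\cZ=(Z_1,Z_2,Z_3)$. We denote by $\|\cdot\|$ the norm of $L^2(\mS)$. At a given time, we define the norms of $\Hc k$, $E^k$, $\Wc k$ and $\tilde H^s$ by
\begin{gather*}
\|f\|_k=\sum_{|\alpha|\le k}\|Z^\alpha f\|,\qquad \|f\|_{E^k}=\|f\|_k+\|\na f\|_{k-1},\\
\|f\|_{k,\infty}=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{L^\infty},\qquad
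|h|_{\tilde H^s}=\sum_{j\le s}|Z_0^jh|_{H^{s-j}(\R^2)} .
\end{gather*}
The norm of $\mathcal H^k$ is $\sum_{j\le k}\|Z_0^jf\|$. We write $\Lt X$ and $\Li X$ for the corresponding spaces over $[0,T]$, and $\Lx$ for $L^\infty([0,T]\times\mS)$.

\subsection{Main result}
Time derivatives at $t=0$ are computed from the equations. The data are called \emph{compatible} if the boundary conditions, differentiated $j\le m-1$ times in $t$, hold at $t=0$. Their size is measured by the following quantity, evaluated at $t=0$:
\begin{align*}
Y^\ep_m={}&|h|_{H^{m-\frac12}}+\delta|h|_{H^{m+\frac12}}+\|(\sigma,u)\|_{E^{m-1}}+\delta\|(\sigma,u)\|_{E^m}+\delta\|(\sigma,u)\|_{H^3}\\
&+\delta\|\pt(\sigma,u)\|_{m-1}+\delta\|\pt\omega\|_{m-4}+\|\na u\|_{1,\infty}+\delta^{-1}\|\na\sigma\|_{m-5,\infty}.
\end{align*}
Solutions are measured by $\mathcal N^\ep_{m,T}=\mathcal E_{low}+\mathcal E_{high}+\mathcal A$, where
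\begin{align*}
\mathcal E_{low}={}&\delta\|(\sigma,u)\|_{\Li H^3}+\delta^3\|\na^4u\|_{\Lt L^2},\\
\mathcal E_{high}={}&|h|_{\Li\tilde H^{m-\frac12}}+\delta|h|_{\Li\tilde H^{m+\frac12}}+\|(\sigma,u)\|_{\Li\Hc{m-1}\cap\Lt\Hc m}+\delta\|(\sigma,u)\|_{\Li\Hc m}\\
&+\|\na u\|_{\Li\Hc{m-4}\cap\Lt\Hc{m-1}}+\delta\|\na u\|_{\Li\Hc{m-1}\cap\Lt\Hc m}+\delta\|\na^2u\|_{\Li\Hc{m-2}\cap\Lt\mathcal H^{m-1}}\\
&+\delta\|\pt(\sigma,u)\|_{\Li\mathcal H^{m-1}}+\delta\|\pt\na u\|_{\Lt\mathcal H^{m-1}\cap\Lt\Hc{m-2}\cap\Li\Hc{m-4}}\\
&+\delta^{-1}\|(\na^\vp\sigma,d)\|_{\Li\Hc{m-2}\cap\Lt\Hc{m-1}},\\
\mathcal A={}&\sup_{[0,T]}\Big(\|\na u\|_{1,\infty}+\|(\delta\pt(\sigma,u),\delta^{-1}\na^\vp\sigma,\delta^{-1}d)\|_{m-5,\infty}+\|(1,Z_0)(\sigma,u)\|_{m-4,\infty}\\
&\qquad\quad+\delta\|\na u\|_{m-3,\infty}+\delta\|(\sigma,u)\|_{m-2,\infty}+|h|_{m-2,\infty}\Big).
\end{align*}

\begin{thm}[Uniform estimates, {\cite[Theorem 1.1]{MRS}}]\label{main}
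Let $m\ge7$ and $c_0>0$. Consider compatible data such that $Y=\sup_\ep Y_m^\ep<\infty$ and, at $t=0$,
\[
\p_z\vp\ge2c_0,\qquad |(\na\vp,\na^2\vp)|\le1/(2c_0).
\]
There are $T_0,\ep_0,C_0>0$ such that, for $0<\ep\le\ep_0$, problem \eqref{sys} has a unique solution on $[0,T_0]$ with $\mathcal N^\ep_{m,T_0}<\infty$. This solution satisfies $\mathcal N^\ep_{m,T_0}\le C_0$ and
\begin{equation}\label{geo}
\p_z\vp\ge c_0,\qquad |(\na\vp,\na^2\vp)|\le1/c_0,
\end{equation}
as well as $|\ep\sigma|\le C_0\ep^{3/2}$.
\end{thm}

\begin{rmk}
The statement in \cite{MRS} also assumes that $\ep\sigma(0)$ lies in a fixed neighborhood of $0$, and concludes that $\ep\sigma$ stays in a larger one. Our last bound contains this. The convergence to the incompressible system is deduced from Theorem \ref{main} by compactness in \cite[Section 14]{MRS}. We do not repeat that deduction.
\end{rmk}

\subsection{Sketch of the proof}\label{sketch}
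The pressure $p$ has size $\delta^{-1}$, and spatial derivatives do not commute with $\na^\vp p$. We keep the general plan by which \cite{MRS,MRS1} overcome this:
\begin{itemize}
\item estimate the time derivatives, and the top order derivatives with a weight $\delta$;
\item recover the acoustic part by induction;
\item remove from $u$ a gradient whose potential vanishes on the surface (a projection that goes back to Beale \cite{Be});
\item treat the vorticity with a heat kernel, as in \cite{MR}.
\end{itemize}
We also use the effective viscous flux of Hoff \cite{Ho}, and the damped transport equation for the density gradient, which goes back to Matsumura--Nishida \cite{MN} and appears in \cite{MRS} too. The simplifications are the following.

\textbf{Step 1. One norm for two estimates.} We count the first time derivative as $\delta\pt$ and the next ones as $\ep\pt$. The resulting norms obey the usual Leibniz rule, so a function and its derivative $\delta\pt$ are estimated together.

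\textbf{Step 2. The normal stress.} We replace $p$ by $q=p-\bn\cdot(\cL u)\bn$, where $\bn=\bN/|\bN|$. This unknown vanishes on the surface, and the remaining stress can be written as a flux with zero normal component on $\p\mS$. One identity, without boundary integrals, then serves for both the top order estimate and the incompressible part.

\textbf{Step 3. The acoustic part.} The function $q$ and the velocity potential solve the same elliptic problem with homogeneous boundary conditions. Together with the damped equation, this gives every conormal bound on $p$. The energy estimates of \cite{MRS} for $(\na\sigma,d)$ and for the first time derivative are not needed. Their energy estimate for $\delta\na u$ becomes an interpolation inequality.

\textbf{Step 4. The normal derivative.} A dilation of $z$ turns the vorticity equation into the one-dimensional heat equation, with all the other terms as sources. A single formula gives both the $L^2$ and the $L^\infty$ bounds. No geodesic coordinates, modified vorticity or further energy estimate are required.

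\medskip\noindent\textbf{Structure of the paper.} The a-priori estimate is stated in Section 2 and proved in Sections 3--8. Theorem \ref{main} is deduced in Section 9. The appendix constructs the solution for fixed $\ep$.

\section{Uniform a-priori estimates}
Put $\G^\alpha=Z^\alpha$ if $\alpha_0=0$, and $\G^\alpha=\delta^{-1}Z^\alpha$ if $\alpha_0\ge1$. The spaces $H^k_*$ and $E^k_*$ are defined like $\Hc k$ and $E^k$, with $\G^\alpha$ in place of $Z^\alpha$. Thus
\[
\|f\|_{k,*}\simeq\|f\|_k+\delta\|\pt f\|_{k-1},\qquad \|f\|_{k,*}\le\delta^{-1}\|f\|_k .
\]
We shall propagate the quantity
\begin{align*}
\cK_T={}&|h|_{\Li\tilde H^{m-\frac12}}+\delta|h|_{\Li\tilde H^{m+\frac12}}+\|u\|_{\Li H_*^{m-1}}+\|\na u\|_{\Lt H_*^{m-1}\cap\Li H_*^{m-3}\cap\Li\Wc1}\\
&+\delta\|u\|_{\Li E^m}+\delta\|\na u\|_{\Lt\Hc m}+\delta^{-1}\|Z_0^m(\sigma,u)\|_{\Li L^2}+\delta^{-1}\|\na Z_0^mu\|_{\Lt L^2}\\
&+\delta\|p\|_{\Li E^{m-1}\cap\Lt E^m}+\delta^3\|p\|_{\Li E^m}+\delta\|\na p\|_{\Li\Wc{m-5}} .
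\end{align*}
The letter $C$ denotes constants that depend only on $Y,c_0,m,\kappa$ and the physical parameters.

\begin{thm}\label{apriori}
There is a constant $C$ with the following property. Let $K\ge1$, and let a solution in the class of Proposition \ref{local} satisfy \eqref{geo} on $[0,T]$ and $\cK_T\le K$. If $T+\ep$ is small enough in terms of $K$, then $\cK_T\le C$.
\end{thm}

These hypotheses are in force in Sections 3--8. We use the following conventions.
\begin{itemize}
\item $O(\delta^n)$ is a quantity bounded by $C(K)\delta^n$. Similarly, $o(1)$ is bounded by $C(K)(T+\ep)^\vartheta$ for a fixed $\vartheta>0$, and may be assumed small. In particular, $O(1)$ in $\Li X$ implies $o(1)$ in $\Lt X$.
\item $A$ is any smooth, possibly tensor valued, function of $z$ and $\na\vp$. Its norm in an $L^2$ based space means $1$ plus the norm of $A-A|_{h=0}$.
\item $\nu=2\mu+\lambda$, $\bar\gamma=\bar\rho P'(\bar\rho)$, $\tilde\rho=(\rho-\bar\rho)/\ep$ and $\tilde\gamma=(\gamma-\bar\gamma)/\ep$.
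\item $\|f\|_\flat=\|f\|_{m-3}+\|f\|_{L^\infty}$, and $\|f\|_{(j,l)}=\sum_{|\alpha'|\le l}\|Z_0^j\cZ^{\alpha'}f\|$.
\item $\iint$ is the integral over $[0,t]\times\mS$, for any $t\le T$.
\end{itemize}

\section{Preliminaries}
\subsection{Product estimates}
\begin{lem}\label{prod}
We have $\|f\|_{k,\infty}\le C\|f\|_{E^{k+2}}$. Moreover,
\begin{equation}\label{B}
\|Z^\beta f\,Z^{\beta'}g\|\le C\|f\|_{E^r}\|g\|_s\quad\text{if } |\beta|<r,\ |\beta'|\le s,\ |\beta+\beta'|\le r+s-2 .
\end{equation}
If $|\beta+\beta'|\le k$ and $2\le r\le k$, then
\begin{equation}\label{T}
\|Z^\beta f\,Z^{\beta'}g\|\le C\|f\|_{E^k}(\|g\|_r+\|g\|_{L^\infty})+C\|f\|_{E^{k-r+1}}\|Z^{\beta'}g\| .
\end{equation}
If $2\le s\le k\le2s$ and $F$ is smooth with $F(0)=0$, then
\begin{equation}\label{E}
\|fg\|_{E^k}\le C(\|f\|_{E^k}\|g\|_{E^s}+\|f\|_{E^s}\|g\|_{E^k}),\qquad \|F(f)\|_{E^k}\le C_F(\|f\|_{E^s})\|f\|_{E^k}.
\end{equation}
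The same estimates hold with $\G$ in place of $Z$ and starred norms, and also when only spatial derivatives are counted.
\end{lem}
\begin{proof}
The trace theorem gives $E^n\subset L^\infty_zH_y^{n-1/2}$ for $n\ge1$. In $\R^2$ we have $H^{3/2}\subset L^\infty$ and $H^{1/2}\subset L^4$. This proves the embedding and \eqref{B}.

For \eqref{T}, take $g$ in $L^\infty$ if $\beta'=0$, use \eqref{B} if $1\le|\beta'|\le r$, and take $Z^\beta f$ in $L^\infty$ if $|\beta'|>r$.

For \eqref{E}, one factor of $Z^\beta fZ^{\beta'}g$ has order at most $s$, and we argue in the same way. In a term $Z^\beta\na f\,Z^{\beta'}g$, either $|\beta'|<s$ or $|\beta|<s$. Then \eqref{B} applies with $(g,\na f)$ in $E^s\times\Hc{k-1}$ or in $E^k\times\Hc{s-1}$, respectively. The terms of the chain rule are handled by the same H\"older inequalities.

Finally, $\G^\alpha(fg)$ is a combination of the $\G^\beta f\,\G^{\alpha-\beta}g$ with bounded coefficients, and the proof only adds horizontal derivatives.
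\end{proof}
Unless otherwise stated, \eqref{T} is used with $r=m-3\ge4$. By \eqref{B}, multiplication by a function of $E^{m-1}$ is bounded on $\Hc k$ for $k\le m-2$. We shall often use this without comment. By \eqref{E}, the functions $\sigma,\tilde\rho,\tilde\gamma$ are $O(\delta)$ in $\Li E^{m-1}\cap\Lt E^m$. In particular, $\rho$ and $\gamma$ are close to $\bar\rho$ and $\bar\gamma$.

The formula $f/z=\int_0^1(\p_zf)(y,sz)\,ds$ and its analogue at the bottom give Hardy's inequality:
\begin{equation}\label{hardy}
\|f/\phi\|_{E^k}\le C\|(f,\na f)\|_{E^k}\qquad\text{if } f|_{\p\mS}=0 .
\end{equation}
We set $\tilde b=(b_1,b_2,b_3/\phi)$, so that $b\cdot\na=\tilde b\cdot\cZ$.

\subsection{Some identities}
Let $\sM$ be the matrix with rows $Je_1^T$, $Je_2^T$, $\bN^T$, and let $\sB=J^{-1}\sM\sM^T$. Then $J\na^\vp f=\sM^T\na f$ and $J\dv^\vp V=\dv(\sM V)$. The matrix $\sB$ is uniformly elliptic. We also have $\frac d{dt}\int Jf=\int J(D_tf+df)$.

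The commutator $[Z^\alpha,\p_z]$ is a combination, with smooth coefficients, of the operators $\p_zZ^\beta$, where $\beta$ is obtained from $\alpha$ by lowering $\alpha_3$. It is also a combination of the $Z^\beta\p_z$. Hence, if $X_3$ or $W$ vanishes on each component of $\p\mS$,
\begin{equation}\label{ipp}
\Big|\int Z^\alpha(\dv X)\,W+\int Z^\alpha X\cdot\na W\Big|\le C\sum_\beta\|Z^\beta X\|\,\|W\|_{H^1}.
\end{equation}

The expression of $\na^\vp$ and the momentum equation give
\begin{align}
\p_zV&=A\p_yV+A\dv^\vp V+A\curl^\vp V,\label{N}\\
\Delta^\vp f&=J^{-2}|\bN|^2\p_z^2f+A\na\p_yf+A\na A\,\na f,\label{D}\\
\p_z^2u&=A(\rho D_tu+\na^\vp p)+A\na\p_yu+A\na A\,\na u .\label{L}
\end{align}
For \eqref{L}, we inverted the positive matrix $\mu|\bN|^2I+(\mu+\lambda)\bN\otimes\bN$.

Korn's inequality \cite{Ni} in the uniformly Lipschitz domain $\Omega_t$, together with $2\mu+3\lambda>0$, yields
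\begin{equation}\label{korn}
\|\na V\|^2\le C\int J\,\cL V:\na^\vp V+C\|V\|^2 .
\end{equation}

\subsection{The damped equation}
In terms of the effective flux $\theta=p-\nu d$, the momentum equation reads
\begin{equation}\label{mom}
\rho D_tu+\na^\vp\theta+\mu\curl^\vp\omega=0,\qquad\text{so that}\qquad \Delta^\vp\theta=-\dv^\vp(\rho D_tu).
\end{equation}
For $\p=Z^\alpha\na$ or $\p=\na^s$, the mass equation gives
\begin{equation}\label{damp}
(\nu\ep^2D_t+\gamma)\p p=\gamma\,\p\theta-\nu r_\p,\qquad r_\p=\ep^2[\p,b\cdot\na]p+[\p,\gamma]d .
\end{equation}
If $(\nu\ep^2D_t+\gamma)g=F$, then
\begin{align}
\ep\|g\|_{\Li L^2}+\|g\|_{\Lt L^2}&\le C(\ep\|g(0)\|+\|F\|_{\Lt L^2}),\label{ode1}\\
\|g\|_{\Li L^r}&\le C(\|g(0)\|_{L^r}+\|F\|_{\Li L^r}),\qquad r=2,\infty .\label{ode2}
\end{align}
For the $L^2$ bounds, multiply by $Jg$ and use $\gamma-\nu\ep^2d/2\ge\bar\gamma/2$. For $r=\infty$, integrate along the flow of $b$.

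\section{Regularity of the surface and of the coefficients}
\begin{lem}\label{surf}
We have $\delta\pt u=O(1)$ in $\Lt E^{m-1}$, and
\begin{gather}
\delta\|u\|_{\Li E^{m-1}}+\|u\|_{\Lt E_*^{m-1}}=o(1),\label{small}\\
|h|_{\Li\tilde H^{m-\frac12}}+\delta|h|_{\Li\tilde H^{m+\frac12}}+\sum_{i\le2}\|\na^iA\|_{\Li E_*^{m-1-i}}+\delta\sum_{i\le1}\|\na^iA\|_{\Li E^{m-i}}\le C,\label{A0}\\
\|\pt A\|_{\Li E_*^{m-3}}+\delta\|\pt A\|_{\Li E^{m-1}}+\delta\|\pt^2A\|_{\Lt E^{m-2}}=O(1),\label{A1}\\
\|\pt A\|_{\Lt E_*^{m-2}}+\delta\|\pt A\|_{\Li E^{m-2}}=o(1).\label{A2}
\end{gather}
\end{lem}
\begin{proof}
The bound on $\delta\pt u$ is contained in $\cK_T$. Integrating it in time gives the first half of \eqref{small}.

For the second half, let $g=\G^\beta\na u$ with $|\beta|\le m-3$. It is $O(1)$ in $\Li L^2$, and its first two conormal derivatives are $O(1)$ in $\Lt L^2$. We have $\|Z_ig\|^2\le C\|g\|\|g\|_2$ for $i\ge1$, and
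\[
\|Z_0g\|^2_{\Lt L^2}\le\|g\|_{\Lt L^2}\|Z_0^2g\|_{\Lt L^2}+2\|g\|_{\Li L^2}\|\ep Z_0g\|_{\Li L^2}.
\]
The last factor is at most $\delta\|\na u\|_{\Li\Hc{m-2}}=o(1)$. Since every $\G^\alpha$ of order $m-2$ has the form $Z_i\G^\beta$, this proves \eqref{small}.

The equation $\pt h+u_y\cdot\na_yh=u_3$ and the Kato--Ponce commutator estimate \cite{KP} give
\[
\tfrac d{dt}|h|_{H^s}\le C|\na_yu|_{L^\infty}|h|_{H^s}+C(1+|\na_yh|_{L^\infty})|u|_{H^s}.
\]
By the trace theorem, $|h|_{H^{m-1/2}}+\delta|h|_{H^{m+1/2}}\le Y+o(1)$.

To treat the time derivatives, we use the extension and trace estimates
\begin{equation}\label{ext}
\|\na(\vp-z)\|_{H^l(\mS)}\le C|h|_{H^{l+\frac12}},\qquad |\pt h|_{\tilde H^{k-\frac12}}\le C\|u\cdot\bN\|_{E^k}.
\end{equation}
By \eqref{E} and \eqref{small}, $\delta u\cdot\bN$ is $o(1)$ in $\Li E^{m-1}$ and $O(1)$ in $\Li E^m$. Hence $\delta\pt h$ is $o(1)$ in $\Li\tilde H^{m-3/2}$ and $O(1)$ in $\Li\tilde H^{m-1/2}$. This gives \eqref{A0} and the two bounds on $\delta\pt A$.

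Using \eqref{E} again, $u\cdot\bN$ is $O(1)$ in $\Li E_*^{m-2}$ and $o(1)$ in $\Lt E_*^{m-1}$, while $\delta\pt(u\cdot\bN)=O(1)$ in $\Lt E^{m-1}$. The remaining bounds follow from \eqref{ext}.
\end{proof}

Most error terms will be disposed of by a single definition. Put
\[
[g]=\|g\|_{\Lt H_*^{m-2}}+\delta\|g\|_{\Lt\Hc{m-1}}+\delta\|g\|_{\Li\Hc{m-2}} .
\]
We write $g\in\cG$ if $[g]=o(1)$ and $g=O(1)$ in $\Li H_*^{m-3}\cap\Lx$.

\begin{lem}\label{class}
The functions $u$, $\na u$ and $Z_0u$ belong to $\cG$. The class $\cG$ is stable under multiplication by $A$, $\na A$, $\pt A$, $u$, $\pt\vp$ and $\tilde\rho$. In particular,
\[
f_0:=\bar\rho\pt u-\rho D_tu=-\tilde\rho Z_0u-\rho\,b\cdot\na u\in\cG .
\]
\end{lem}
\begin{proof}
The first claim follows from \eqref{small}. Each multiplier is $O(1)$ in $\Li E_*^{m-3}$, and is $o(1)$ in the norm $[\,\cdot\,]$ with $E$ in place of $H$. This follows from Lemma \ref{surf}; for $\pt\vp$, which vanishes on the bottom, we also use Poincar\'e's inequality. We conclude by \eqref{T}.
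\end{proof}

Call $g$ \emph{admissible} if $\|g\|_\flat=O(1)$ in $\Li$ and $g=O(1)$ in $\Lt\Hc{m-1}$. Examples are $\na u$, $d$, $Z_0u$, $\delta\pt u$, $\delta p$ and $\na\sigma$.

\begin{lem}\label{com}
Let $g$ be admissible, $|\alpha|=m$ and $2\le k\le m$. Then, in $\Lt L^2$,
\begin{equation}\label{comA}
[\delta Z^\alpha,A]g=o(1),\qquad[\delta^{-1}Z_0^k,A]g=k\delta\,\pt A\,Z_0^{k-1}g+O(\ep).
\end{equation}
If $\G$ is either of these operators and $f\in\{b,J\rho b,J\tilde\rho,\tilde\gamma\}$, then $[\G,f]g=O(1)$ in $\Lt L^2$.
\end{lem}
\begin{proof}
By \eqref{T} and the identity $\delta^{-1}Z_0^jf=Z_0^{j-1}\delta\pt f$,
\begin{align*}
\|[\delta Z^\alpha,f]g\|&\le C\delta\|f\|_{E^m}\|g\|_\flat+C\delta\|f\|_{E^4}\|g\|_{m-1},\\
\|[\delta^{-1}Z_0^k,f]g\|&\le C\|\delta\pt f\|_{E^{m-1}}\|g\|_\flat+C\|\delta\pt f\|_{E^3}\|g\|_{m-1}.
\end{align*}
The first line gives the first part of \eqref{comA}. For the second part, write $\delta^{-1}Z_0^jA=\ep Z_0^{j-2}\delta\pt^2A$ when $j\ge2$, and use \eqref{T} and \eqref{A1}.

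The two lines also prove the last claim for $f$ in the class $\mathcal U$ defined by
\[
\|f\|_{\Li E_*^{m-3}}+\|(f,\delta\pt f)\|_{\Lt E^{m-1}}+\delta\|f\|_{\Lt E^m}=O(1).
\]
This class is an algebra, by \eqref{E} with $s=m-3$ and $s=m-4$. It contains $A,u,\tilde\rho,\tilde\gamma$, so it remains to show that it contains $\pt\vp$.

Lemma \ref{surf} and Poincar\'e's inequality bound all the required derivatives except $\G\pt\vp$ with $\G=\delta^{-1}Z_0^m$. For this one, note that $\pt h=(\sM u)_3$ on $\{z=0\}$ and $\dv(\sM u)=A\na u$. The normal trace theorem gives
\[
\|\G\pt\vp\|\le C|\G\pt h|_{H^{-1/2}}\le C\|\G(\sM u)\|+C\|\G(A\na u)\|,
\]
which is $O(1)$ in $\Lt$ by \eqref{comA}.
\end{proof}

\begin{lem}\label{eqs}
The following bounds hold.
\begin{enumerate}
\item[(i)] $\delta\na^2u=O(1)$ in $\Lt\Hc{m-1}\cap\Li\Hc{m-2}\cap\Lx$.
\item[(ii)] $b$, $\na b$ and $\tilde b$ are $O(\delta^{-1})$ in $\Li E^{m-1}$.
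\item[(iii)] $d=-\ep\bar\gamma^{-1}Z_0p+R$, where $R=O(1)$ in $\Li E^{m-1}$ and $R=O(\ep)$ in the space $\Lt\Hc{m-1}\cap\Li\Hc{m-2}\cap\Li\Wc{m-5}$. In this space, $d=O(\delta)$.
\item[(iv)] $r_\p=O(\ep)$ in $\Lt L^2$ for $\p=Z^\alpha\na$, $|\alpha|\le m-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (i) follows from \eqref{L}, \eqref{T} and Lemma \ref{class}. Since $b=Au+A\pt\vp$, item (ii) follows from (i), \eqref{E} and \eqref{hardy}.

For (iii), we have
\[
R=(\bar\gamma^{-1}-\gamma^{-1})\ep Z_0p-\ep^2\gamma^{-1}b\cdot\na p .
\]
In $\Li E^{m-1}$, the first term is $O(\delta^3)O(\delta^{-1})$. By (ii), $b\cdot\na p=O(\delta^{-2})$ in the second space of (iii). Writing $\na(b\cdot\na p)=\na b\cdot\na p+\tilde b\cdot\cZ\na p$, we see that it is $O(\delta^{-4})$ in $\Li E^{m-1}$.

For (iv), write
\begin{equation}\label{rem}
r_\p=\ep^2Z^\alpha(\na b\cdot\na p)+\ep^2[Z^\alpha,\tilde b]\cdot\cZ\na p+Z^\alpha(d\,\na\gamma)+[Z^\alpha,\gamma]\na d .
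\end{equation}
By \eqref{T}, (i) and (ii), the first two terms are $O(\delta^4\delta^{-2})$ and the last two are $O(\delta^3\delta^{-1})$.
\end{proof}

\section{The normal stress and the elliptic estimates}
\subsection{Reformulation of the momentum equation}
With $\fn(V)=\bn\cdot(\cL V)\bn$, set
\[
q=p-\fn(u),\qquad \tau=\theta-q=-2\mu\operatorname{tr}\big((I-\bn\otimes\bn)\na^\vp u\big).
\]
Then $q=0$ on $\{z=0\}$. Since $I-\bn\otimes\bn$ annihilates $\bN$, we have $\tau=A\p_yu$. By Lemma \ref{eqs}(i), $\delta\na q$ is admissible. Define
\[
\Sigma=J^{-1}\big((\cL u-\fn(u)I)\sM^T+az\,(u_1,u_2,0)^T\otimes e_3\big).
\]
The boundary conditions give $\Sigma e_3=0$ on both components of $\p\mS$, and the momentum equation becomes
\begin{equation}\label{equ}
\bar\rho\pt u+\na^\vp q=\dv\Sigma+F,\qquad \Sigma,F\in\cG .
\end{equation}
Indeed, $F-f_0$ is a sum of products of $u$ or $\na u$ by factors $A$ and $\na A$.

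\subsection{Elliptic estimates}
We say that $U$ \emph{solves $(G,g)$} if $U\in H^1(\mS)$ vanishes on $\{z=0\}$ and
\[
\int\sB\na U\cdot\na\chi=\int G\cdot\na\chi+\int g\chi\qquad\text{for all $\chi\in H^1(\mS)$ with $\chi|_{z=0}=0$}.
\]

\begin{lem}\label{ell}
If $U$ solves $(G,g)$ and $j+l=k\le m-1$, then at each time
\begin{align*}
\|\na U\|_{(j,l)}&\le C\|G\|_{(j,l)}+C\|g\|_{(j,(l-1)_+)}+O(\delta)\|\na U\|_{k-1}+C\mathbf 1_{l=m-1}\|\na U\|_\flat,\\
\|\na U\|_{(0,m)}&\le C\|G\|_{(0,m)}+C\|g\|_{(0,m-1)}+C\delta^{-1}\|\na U\|_\flat .
\end{align*}
\end{lem}
\begin{proof}
Let first $j=0$. The case $l=0$ follows from Poincar\'e's inequality. For $|\alpha'|=l\ge1$, apply $\cZ^{\alpha'}$ to $-\dv(\sB\na U-G)=g$ and test with $\cZ^{\alpha'}U$. This is justified by difference quotients. Use \eqref{ipp}, and move one derivative from $g$ to the test function. We obtain
\[
\|\na U\|_{(0,l)}\le C\Big(\|G\|_{(0,l)}+\|(g,\na U,\sB\na U)\|_{(0,l-1)}+\sum_{|\alpha'|=l}\|[\cZ^{\alpha'},\sB]\na U\|\Big).
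\]
By \eqref{B}, the terms containing $\sB$ are at most $C\|\na U\|_{(0,l-1)}$ when $l\le m-2$. For larger $l$, \eqref{T} adds $C\|\sB\|_{E^l}\|\na U\|_\flat$. We conclude by induction on $l$.

For $j\ge1$, the function $Z_0^jU$ solves $(Z_0^jG-[Z_0^j,\sB]\na U,\,Z_0^jg)$. By \eqref{B} and \eqref{A1},
\[
\|[Z_0^j,\sB]\na U\|_{(0,l)}\le C\|Z_0\sB\|_{E^{m-1}}\|\na U\|_{k-1}=O(\delta)\|\na U\|_{k-1}.\qedhere
\]
\end{proof}

Let $\Psi$ solve $(\sM u,0)$, or equivalently $(0,-Jd)$. Set
\[
w=\na^\vp\Psi,\qquad v=u-w,\qquad\dot\Psi=\delta\pt\Psi,\qquad Q=q+\bar\rho\pt\Psi .
\]
Then $\dv^\vp v=0$, $v_3|_{z=-1}=0$ and $Q|_{z=0}=0$. Differentiating in time, we see that $\dot\Psi$ solves both
\begin{equation}\label{psidot}
\big(\delta\pt(\sM u)-\delta\pt\sB\,\na\Psi,\ 0\big)\qquad\text{and}\qquad\big(-\delta\pt\sB\,\na\Psi,\ -\delta\pt(Jd)\big).
\end{equation}

\begin{lem}\label{psi}
We have $\na\Psi,w=O(\delta)$ in $\Li E^{m-1}$, and $\na w=O(\delta)$ in $\Lx$.
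\end{lem}
\begin{proof}
Since $\|Jd\|_{m-2}=O(\delta)$, Lemma \ref{ell} gives $\|\na\Psi\|_{m-2}=O(\delta)$. By \eqref{N} applied to $w$, the same bound holds in $E^{m-2}$, which controls $\|\na\Psi\|_\flat$.

We can now repeat the argument at order $m-1$. For $(j,l)=(m-1,0)$ we use the data $(\sM u,0)$, noting that $\|Z_0^{m-1}(\sM u)\|\le\delta\|\sM u\|_{m-1,*}$. The last claim follows from \eqref{N} and Lemma \ref{eqs}(iii).
\end{proof}
In particular, $\na\Psi\in\cG$, and $\na\dot\Psi=O(1)$ in $\Li E^{m-2}$. Since $\pt w=\na^\vp\pt\Psi+\pt A\,\na\Psi$, equation \eqref{equ} gives
\begin{equation}\label{eqv}
\bar\rho\pt v+\na^\vp Q=\dv\Sigma+F',\qquad F'\in\cG .
\end{equation}

We treat two levels of regularity at once. For $k\in\{m-2,m-1\}$, put $I_{m-1}=\Lt$ and $I_{m-2}=\Li$. By Lemma \ref{surf},
\begin{equation}\label{Ik}
\delta\pt A=o(1)\quad\text{in }I_kE^k .
\end{equation}

\begin{lem}\label{Q}
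We have $\na Q=O(1)$ in $\Lt H_*^{m-2}$, and for $k\in\{m-2,m-1\}$,
\[
\delta\|(\na Q,\na\tau)\|_{I_k\Hc k}\le C\delta\|\na u\|_{I_k\Hc{k+1}}+o(1).
\]
\end{lem}
\begin{proof}
The field $\mu\sM\curl^\vp\omega$ is divergence free. By the slip condition, its third component on the bottom is $a(\p_1u_1+\p_2u_2)$. The field
\[
X_0=a(-\p_zu_1,\,-\p_zu_2,\,\p_1u_1+\p_2u_2)
\]
has the same two properties. Testing \eqref{mom} with $J\na^\vp\chi$ therefore shows that
\begin{equation}\label{ellq}
q\ \text{ solves }\ (-\sM\rho D_tu-\sB\na\tau-X_0,\ 0).
\end{equation}
When we add $\bar\rho\pt\Psi$ and use \eqref{psidot}, the term $\sM\pt u$ cancels. Hence $Q$ solves $(G,0)$, with
\[
G=\sM f_0+\bar\rho(\pt\sM\,u-\pt\sB\,\na\Psi)-\sB\na\tau-X_0 .
\]
Both $G$ and $\na\tau$ have the form $A\na\p_yu+\cG$, and $\na\p_yu=O(1)$ in $\Lx$.

We now apply Lemma \ref{ell}. For the starred bound, we multiply its inequality by $\delta^{-1}$ when $j\ge1$. For $k=m-1$, the remainder $\delta\|\na Q\|_\flat\le\|\delta\na q\|_\flat+\bar\rho\|\na\dot\Psi\|_\flat$ is $O(1)$ in $\Li$, hence $o(1)$ in $\Lt$.
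\end{proof}

\section{High order energy estimates}
Let $\G$ be one of the operators of Lemma \ref{com}. The mass equation gives
\[
\ep D_t\G\sigma+\gamma\G d=-\ep\big([\G,b\cdot\na]\sigma+[\G,\tilde\gamma]d\big),
\]
and both commutators are $O(1)$ in $\Lt L^2$. Multiply by $J\gamma^{-1}\G p$. Since $\G\sigma=O(1)$ in $\Li L^2$ and $|D_t\gamma|\le C|d|$, we get
\begin{equation}\label{mass}
-\iint J\,\G p\,\G d=\frac12\Big[\int J\gamma^{-1}|\G\sigma|^2\Big]_0^t+o(1).
\end{equation}

\subsection{Time derivatives}
\begin{lem}\label{time}
For $\G=\delta^{-1}Z_0^k$ with $2\le k\le m$, we have $\|\G(\sigma,u)\|_{\Li L^2}+\|\na\G u\|_{\Lt L^2}\le C$.
\end{lem}
\begin{proof}
For every $\chi\in H^1(\mS)^3$ with $\chi_3|_{z=-1}=0$,
\begin{equation}\label{weak}
\int J\rho D_tu\cdot\chi+\int(\cL u-pI)\sM^T:\na\chi+a\int_{z=-1}u\cdot\chi=0 .
\end{equation}
Apply $\G$ and take $\chi=\G u$. Lemma \ref{com} gives, in $\Lt L^2$,
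\begin{align*}
&[\G,J\rho D_t]u=\bar\rho[\G,J]\pt u+[\G,J\tilde\rho]Z_0u+[\G,J\rho b]\cdot\na u=O(1),\\
&[\G,\sM]p=k\,\pt\sM\,Z_0^{k-1}(\delta p)+O(\delta)=o(1),\\
&[\G,A]\na u=k\ep\,\pt A\,(\delta^{-1}Z_0^{k-1}\na u)+O(\ep)=O(\ep).
\end{align*}
The last line uses $k\ge2$. It shows that $\dv^\vp\G u=\G d+O(\ep)$, and this error, multiplied by $\G p=\ep^{-1}\G\sigma$, has integral $o(1)$. The friction term is at most $C\|\G u\|\|\G u\|_{H^1}$, whose time integral is also $o(1)$. Therefore
\[
\frac12\Big[\int J\rho|\G u|^2\Big]_0^t+\iint J\,\cL\G u:\na^\vp\G u-\iint J\,\G p\,\G d=o(1).
\]
We conclude by \eqref{mass} and \eqref{korn}.
\end{proof}

\subsection{The other derivatives}
\begin{lem}\label{id}
Let $(V,\pi,\G)$ be one of the following:
\begin{enumerate}
\item[(I)] $(u,q,\delta Z^\alpha)$, with $|\alpha|=m$ and $\alpha_0<m$;
\item[(II)] $(v,Q,\G^\alpha)$, with $|\alpha|\le m-1$ and $\alpha_0<m-1$.
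\end{enumerate}
If $\na\G V=O(1)$ in $\Lt L^2$, then
\[
\frac{\bar\rho}2\Big[\int J|\G V|^2\Big]_0^t+\iint J\,\cL\G u:\na^\vp\G V-\iint J\big(\G\pi+\fn(\G u)\big)\dv^\vp\G V=o(1).
\]
Moreover, in $\Lt L^2$, we have $\G\pi=O(1)$ and $[\G,A\na]u,\ [\G,A\na]V=o(1)$.
\end{lem}
\begin{proof}
In case (I), the last assertions follow from \eqref{comA} and the bound on $\delta\na q$. In case (II), they follow from \eqref{T}, \eqref{small}, Lemmas \ref{psi} and \ref{Q}, and Poincar\'e's inequality. In both cases, $\G V$ is $O(1)$ in $\Li L^2$, hence $o(1)$ in $\Lt L^2$. Apply $\G$ to \eqref{equ} or \eqref{eqv}, and test with $J\G V$.

\emph{Source.} At maximal order, $\G$ contains a spatial field, which we move onto $J\G V$. The contribution of $F$ is thus at most $C[F]\|\G V\|_{\Lt H^1}=o(1)$, and likewise for $F'$.

\emph{Flux.} Since $\Sigma e_3=0$ on $\p\mS$, we may use \eqref{ipp}. Its remainder is $o(1)$ because $[\Sigma]=o(1)$. The terms where a derivative falls on $J$ are $o(1)$ as well. In $\Lt L^2$,
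\[
J\G\Sigma=(\cL\G u-\fn(\G u)I)\sM^T+o(1).
\]

\emph{Pressure.} We have $\int J\na^\vp\G\pi\cdot\G V=-\int J\G\pi\dv^\vp\G V$, because $\G\pi$ vanishes on the top and $\G V_3$ on the bottom. It remains to estimate $\iint J[\G,\na^\vp]\pi\cdot\G V$.

In case (I), this equals $\iint J[\G,\na^\vp](\delta q)\cdot Z^\alpha u$. The commutator is $o(1)$ in $\Lt L^2$ by \eqref{comA}, and $\|Z^\alpha u\|\le C\|\na u\|_{m-1}$.

In case (II), \eqref{B} bounds every term of $[\G,\na^\vp]Q$ by $C\|\na Q\|_{m-2,*}$, except $(\G A)\na Q$. The contribution of that term at a given time is at most
\[
C\|\G A\|\,\|\na Q\|_{L^2_zL^\infty_y}\|\G v\|_{L^\infty_zL^2_y}\le C\|\na Q\|_2\|\G v\|^{1/2}\|\G v\|_{H^1}^{1/2},
\]
whose time integral is $O(T^{1/4})$.
\end{proof}

\begin{lem}\label{top}
We have $\delta\|(\sigma,u)\|_{\Li\Hc m}+\delta\|\na u\|_{\Lt\Hc m}\le C$.
\end{lem}
\begin{proof}
Lower order derivatives and pure time derivatives contribute $O(\delta)$. For the others, use case (I). In $\Lt L^2$,
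\[
\G q+\fn(\G u)=\G p+o(1),\qquad\dv^\vp\G u=\G d+o(1),
\]
and all these terms are $O(1)$. We conclude by \eqref{mass} and \eqref{korn}.
\end{proof}

\section{Uniform control of the compressible and incompressible parts}
\subsection{The compressible part}
\begin{lem}\label{press}
We have
\begin{gather}
\delta\|p\|_{\Lt E^m}+\delta^3\|p\|_{\Li E^m}+\|\na\dot\Psi\|_{\Lt\Hc{m-1}}\le C,\label{p1}\\
\delta\|p\|_{\Li E^{m-1}}+\|(\delta\na\theta,\na\dot\Psi)\|_{\Li\Hc{m-2}}\le C\big(1+\delta\|\na u\|_{\Li\Hc{m-1}}\big).\label{p2}
\end{gather}
\end{lem}
\begin{proof}
We treat first $k=m-1$, then $k=m-2$. Put $\Xi=1+\delta\|\na u\|_{I_k\Hc{k+1}}$, which is at most $C$ when $k=m-1$. For $0\le l\le k$, let $P_l$, $\Theta_l$ and $S_l$ be the $I_k$ norms of
\[
\delta\|\na p\|_{(k-l,l)},\qquad\delta\|\na\theta\|_{(k-l,l)},\qquad\|\na\dot\Psi\|_{(k-l,l)} .
\]
Set $P_{-1}=P_{-2}=0$. We claim that
\begin{equation}\label{rec}
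P_l\le C+C\Theta_l,\qquad\Theta_l\le C\Xi+CS_l,\qquad S_l\le C+CP_{l-2}.
\end{equation}

\emph{First inequality.} For $k=m-1$, apply \eqref{ode1} to \eqref{damp} and use Lemma \ref{eqs}(iv). The initial term is $\delta\|\na\sigma(0)\|_{m-1}\le Y$. The same estimate gives
\begin{equation}\label{extra}
\delta^3\|\na p\|_{\Li\Hc{m-1}}\le C+C\sum_l\Theta_l .
\end{equation}
For $k=m-2$, write $p=\theta+\nu d$. By Lemma \ref{eqs}(iii) and \eqref{p1},
\[
\delta\|\na d\|_{m-2}\le C\delta^3\|p\|_{E^m}+o(1)\le C .
\]

\emph{Second inequality.} This follows from $\delta\theta=\delta(Q+\tau)-\bar\rho\dot\Psi$ and Lemma \ref{Q}.

\emph{Third inequality.} We apply Lemma \ref{ell} to \eqref{psidot}, with $j=k-l$. The two remainders of that lemma are $o(1)$ by Lemma \ref{psi}. By \eqref{Ik} and \eqref{T}, so is every term in which a time derivative falls on $\sB$, $\sM$ or $J$.

If $l=0$, the first set of data and Lemma \ref{time} give $S_0\le C\delta^{-1}\|Z_0^{k+1}u\|_{I_kL^2}+o(1)\le C$.

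If $l\ge1$, we use the second set. By Lemma \ref{eqs}(iii),
\[
\delta\pt d=-\bar\gamma^{-1}\delta Z_0^2p+O(\delta)\quad\text{in }I_k\Hc{k-1}.
\]
Furthermore,
\[
\delta\|Z_0^2p\|_{(j,l-1)}\le\delta^{-1}\|Z_0^{j+2}\sigma\|+C\delta\|\na p\|_{(j+2,l-2)},
\]
where the last term is absent for $l=1$. Since $2\le j+2\le m$, Lemma \ref{time} applies, and \eqref{rec} is proved.

By induction on $l$, all of $P_l,\Theta_l,S_l$ are at most $C\Xi$. In view of \eqref{extra} and Lemma \ref{top}, only the pure time derivatives $\delta Z_0^jp$ remain. For $j\ge2$, they are bounded by Lemma \ref{time}. For $j\le1$, write $p=q+A\na u$ and apply Poincar\'e's inequality to $q=\theta-\tau$.
\end{proof}

\subsection{The incompressible part}
\begin{lem}\label{vel}
We have
\[
\|u\|_{\Li H_*^{m-1}}+\|\na u\|_{\Lt H_*^{m-1}}+\delta\|u\|_{\Li E^m}+\delta\|p\|_{\Li E^{m-1}}\le C .
\]
\end{lem}
\begin{proof}
\emph{The gradient part.} We have $\delta\pt w=A\na\dot\Psi+\delta\pt A\,\na\Psi$. Hence \eqref{p1}, \eqref{Ik} and \eqref{T} give $\|\delta\pt w\|_{\Lt\Hc{m-1}}\le C$. By Lemma \ref{ell} and \eqref{T},
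\[
\|w\|_{(0,m)}\le C\|Jd\|_{m-1}+C\delta^{-1}\|\na\Psi\|_\flat,
\]
which is $o(1)$ in $\Lt$. Thus $\|\p_yw\|_{\Lt H_*^{m-1}}\le C$. Also, $\|d\|_{\Lt H_*^{m-1}}\le C\delta\|p\|_{\Lt\Hc m}+o(1)\le C$. Identity \eqref{N} now yields
\begin{equation}\label{w}
\|\na w\|_{\Lt H_*^{m-1}}\le C .
\end{equation}
At each time, $\|w\|_{m-1,*}\le C\|\na\dot\Psi\|_{m-2}+o(1)$. At $t=0$, the right-hand side is at most $C$, by Lemma \ref{ell} and the first data in \eqref{psidot}. Hence $\|v(0)\|_{m-1,*}\le C$.

\emph{The energy estimate.} By \eqref{w}, case (II) of Lemma \ref{id} applies. Its third term is $o(1)$, because $\dv^\vp\G v=-[\G,\dv^\vp]v=o(1)$. In its second term, write $\G u=\G v+\G w$, and use \eqref{w} and \eqref{korn}. This gives
\[
\|\G v\|_{\Li L^2}+\|\na\G v\|_{\Lt L^2}\le C .
\]
Together with \eqref{w}, and with Lemma \ref{time} for $\alpha_0=m-1$, we obtain $\|\na u\|_{\Lt H_*^{m-1}}\le C$.

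\emph{Interpolation.} Let $g=\delta Z^\beta\na u$ with $|\beta|\le m-2$, and let $i\ge1$. Integrating by parts,
\[
\frac d{dt}\|Z_ig\|^2=2\int Z_i^*Z_ig\cdot\pt g\le C\,\delta\|\na u\|_m\|\na u\|_{m-1,*},
\]
and the time integral is at most $C$. The remaining derivatives $\delta Z_0^j\na u$, $j\le m-1$, have a time derivative that is $O(1)$ in $\Lt L^2$. Therefore $\delta\|\na u\|_{\Li\Hc{m-1}}\le C$.

Now \eqref{p2} bounds $\delta p$ in $\Li E^{m-1}$ and $\na\dot\Psi$ in $\Li\Hc{m-2}$. The latter bounds $w$ in $\Li H_*^{m-1}$, and with it $u=v+w$.
\end{proof}

\section{Control of the normal derivative and of the $L^\infty_{t,x}$ norms}
\subsection{The heat equation on a half-line}
In the next lemma, the domain is $\R^2\times\{s<0\}$, the field $Z_3$ is $s\p_s$, and $W^b=W|_{s=0}$.

\begin{lem}\label{heat}
If $\pt W-\p_s^2W=\p_sF_1+F_0$ and $T\le1$, then
\begin{align*}
\|W\|_{\Li H_*^k}&\le C\big(\|W(0)\|_{k,*}+\|F_1\|_{\Lt H_*^k}+T^{\frac12}\|F_0\|_{\Lt H_*^k}+T^{\frac14}\|W^b\|_{\Li H_*^k(\R^2)}\big),\\
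\|W\|_{\Li\Wc1}&\le C\big(\|W(0)\|_{1,\infty}+T^{\frac14}\|F_1\|_{\Li\Hc3}+T^{\frac14}\|F_0\|_{\Lt\Hc3}+\|W^b\|_{\Li\Wc1}\big).
\end{align*}
\end{lem}
\begin{proof}
Derivatives in $t$ and $y$ commute with the equation. Let $\mathsf g_t(s)$ be the heat kernel of $\R$. Extend $W(0)$ and $F_0$ as odd functions of $s$, and $F_1$ as an even one. Then
\[
W=\mathsf g_t*W(0)+\int_0^t\big(\mathsf g_{t-t'}*F_0+\p_s\mathsf g_{t-t'}*F_1+2\p_s\mathsf g_{t-t'}\,W^b\big)(t')\,dt' .
\]
We have $s\p_s(\mathsf k*f)=\p_s(s\mathsf k)*f+\mathsf k*(s\p_sf)$. Applying powers of $s\p_s$ therefore produces terms of the same form, with derivatives on the data and with kernels of the following three types. Each profile $\mathsf k$ is a polynomial times a Gaussian.
\begin{itemize}
\item For $W(0)$ and $F_0$, the kernel is $t^{-1/2}\mathsf k(s/\sqrt t)$. Its $L^1$ norm is at most $C$, and its $L^2$ norm is at most $Ct^{-1/4}$.
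\item For $F_1$, the kernel is $t^{-1}\mathsf k'(s/\sqrt t)$. Its $L^2$ norm is at most $Ct^{-3/4}$. Its Fourier transform is bounded by $C|\xi|e^{-t\xi^2/2}$, whose $L^2_t$ norm is bounded uniformly in $\xi$.
\item For $W^b$, the kernel is $t^{-1}\mathsf k(s/\sqrt t)$ with $\mathsf k$ odd. Its $L^2_s$ norm is at most $Ct^{-3/4}$, and its $L^1_t$ norm is at most $C$.
\end{itemize}
The first estimate follows from Young's inequality and, for $F_1$, Plancherel's theorem. The second follows from H\"older's inequality and $H^2(\R^2)\subset L^\infty$.
\end{proof}

\subsection{The gradient of the velocity}
\begin{lem}\label{grad}
We have $\|\na u\|_{\Li H_*^{m-3}\cap\Li\Wc1}\le C$.
\end{lem}
\begin{proof}
By \eqref{N}, Lemma \ref{eqs}(iii) and Lemma \ref{vel}, it suffices to bound $\omega$, first in $\Li H_*^{m-3}$ and then in $\Li\Wc1$. The first bound will give $\|u\|_{2,\infty}\le C\|u\|_{E^4}\le C$.

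\emph{Boundary values.} We have $\omega=A\p_yu+J^{-1}\bN\times\p_zu$. The tangential part of the stress condition, and the slip condition, express $\bN\times\p_zu$ in terms of $\p_yu$ and $u$. Hence
\[
\omega=A\p_yu+Au\quad\text{on }\p\mS .
\]
Apply the trace inequality $|g|^2_{H^1(\p\mS)}\le C\|g\|_{(0,2)}\|g\|_{H^1}$ to $g=\G^\alpha u$, $|\alpha|\le m-3$. It shows that the trace of $\omega$ is $O(1)$ in $\Li H_*^{m-3}(\R^2)$. The $\Wc1$ norm of this trace is at most $C\|u\|_{2,\infty}$.

\emph{The equation.} The curl of \eqref{mom} is
\[
\bar\rho\pt\omega-\mu\Delta^\vp\omega=A\na f_0+\pt A\,\na u .
\]
We work near the top; the bottom is treated in the same way. Let $W=\chi(z)\omega$, where $\chi=1$ on $[-\frac12,0]$ and $\chi=0$ for $z\le-\frac34$. Put
\[
\mathsf a=\frac{\mu|\bN|^2}{\bar\rho J^2},\qquad\ell^2=\mathsf a|_{z=0},\qquad c=\frac{\mathsf a-\ell^2}z .
\]
By Hardy's inequality, $c=O(1)$ in $\Li E_*^{m-2}$. Moreover,
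\[
(\mathsf a-\ell^2)\p_z^2W=\p_z(c\,z\p_zW)-\p_z\mathsf a\,\p_zW .
\]
We use \eqref{D}, and write each remaining normal derivative of $\omega$, $\p_y\omega$ or $f_0$ in divergence form. This gives
\[
\pt W-\ell^2\p_z^2W=\p_zF_1+F_0 .
\]
Here $F_1$ is a combination of $f_0$, $\omega$ and $\cZ\omega$, with coefficients that are $O(1)$ in $\Li E_*^{m-2}$. The source $F_0$ contains terms of the same kind, and also $\p_yf_0$ and $\p_y^2\omega$ with such coefficients, and $\na u$ with coefficients that are $O(1)$ in $\Li E_*^{m-3}$. Since $f_0,\omega\in\cG$ and $\omega=O(1)$ in $\Lt H_*^{m-1}$,
\begin{equation}\label{src}
\|F_1\|_{\Lt H_*^{m-3}}=o(1),\qquad\|F_1\|_{\Li\Hc3}+\|F_0\|_{\Lt H_*^{m-3}}=O(1).
\end{equation}

\emph{The dilation.} Substitute $z=\ell(t,y)s$. Then $z\p_z=s\p_s$, and each $\p\in\{\pt,\p_1,\p_2\}$ becomes $\p+(\p\ln\ell)z\p_z$. By \eqref{A0}, $\ell\ge1/C$ and $|\G^\alpha\ell|\le C$ for $|\alpha|\le m-3$. The norms of $H_*^k$, $k\le m-3$, and of $\Wc1$ are therefore equivalent in the two variables, with constants $C$.

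We obtain the equation of Lemma \ref{heat}, with sources $F_1/\ell$ and $F_0+(\pt\ln\ell)z\p_zW$. By the trace theorem, \eqref{A1} and \eqref{A2}, the function $\pt\ln\ell$ is $O(1)$ in $\Li E_*^{m-4}\cap\Lt E_*^{m-3}$. Hence the new sources also satisfy \eqref{src}, by \eqref{T} with $r=m-4$. The initial values are controlled by $Y$, and Lemma \ref{heat} gives the two bounds.
\end{proof}

\subsection{The gradient of the pressure}
\begin{lem}\label{gradp}
We have $\delta\|\na\theta\|_{\Li E^{m-3}}+\delta\|\na p\|_{\Li\Wc{m-5}}\le C$.
\end{lem}
\begin{proof}
We now know that $\|u\|_{E_*^{m-2}}\le C$. Hence $\|b\|_{E^{m-3}}\le C$, by \eqref{ext}. By \eqref{L} and Lemma \ref{vel}, $\delta\|\na u\|_{E^{m-3}}\le C$. Therefore $\delta\|\rho D_tu\|_{E^{m-3}}\le C$. The bound on $\theta$ follows from \eqref{mom}, \eqref{D} and \eqref{p2}.

In particular, $\delta\|\na\theta\|_{m-5,\infty}\le C$, and $\nu\na d=\na p-\na\theta$ is $O(\delta^{-1})$ in $\Li\Wc{m-5}$. By \eqref{rem}, $r_\p=O(\ep)$ in $\Lx$ for $\p=Z^\alpha\na$, $|\alpha|\le m-5$. We conclude by \eqref{damp} and \eqref{ode2}.
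\end{proof}

Lemmas \ref{surf}, \ref{time}, \ref{top}, \ref{press}, \ref{vel}, \ref{grad} and \ref{gradp} bound every term of $\cK_T$ by $C$. This proves Theorem \ref{apriori}.

\section{Proof of Theorem \ref{main}}
\subsection{The initial time}
We first check that $\cK_0\le C$ for small $\ep$. In this subsection everything is evaluated at $t=0$.

By \eqref{ext} and \eqref{E}, we have $|h|_{\tilde H^{m-1/2}}\le Y+C\ep(1+|h|_{\tilde H^{m-1/2}})$, and similarly for $\delta|h|_{\tilde H^{m+1/2}}$. Both are thus at most $C$, and
\[
\|A\|_{E_*^{m-1}}+\delta\|(\na A,\pt A,b)\|_{E^{m-1}}\le C .
\]
Identity \eqref{L} gives the crude bound $\|\na^2u\|_{m-2}\le C\ep^{-1}$. Hence $\|(\na b,\tilde b)\|_{E^{m-1}}\le C\ep^{-1}$. From $d=-\gamma^{-1}(Z_0\sigma+\ep b\cdot\na\sigma)$ we deduce, as in Lemma \ref{eqs}, that
\[
\|d\|_{m-2}\le C\delta,\qquad\|d\|_{E^{m-1}}\le C\delta^{-1}.
\]
With \eqref{N} and the hypothesis on $\pt\omega$, the first bound gives $\|\na u\|_{m-3,*}\le C$.

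Next, Lemma \ref{ell} applied to \eqref{ellq} gives $\delta\|\na q\|_{m-2}\le C$. Since $p=q+\tau+\nu d$ and $\delta\|Z_0^{m-1}p\|\le Y$, we get $\delta\|p\|_{E^{m-1}}\le C$. The other terms of $\cK_0$ are controlled directly by $Y$.

\subsection{The continuity argument}
Let $C_*$ be larger than this constant and than the constant of Theorem \ref{apriori}, and take $K=2C_*$. For the solution of Proposition \ref{local}, $\cK_T$ is continuous in $T$. For the term $\|\na p\|_{m-5,\infty}$, this holds because $D_tZ^\alpha\na p$ is bounded, by \eqref{damp}.

Suppose that \eqref{geo} holds and $\cK_T\le K$, with $T\le T_0$ and $\ep\le\ep_0$. If $T_0$ and $\ep_0$ are small enough in terms of $K$, then $\cK_T\le K/2$. The inequalities \eqref{geo} are strict as well, because $\pt\na\vp=O(1)$ in $\Li H^{m-3}(\mS)$ by \eqref{ext}. Moreover, $\cK_T$ controls the quantity that determines the time of existence in Proposition \ref{local}, so the solution can be continued.

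The solution therefore exists on $[0,T_0]$, with $\cK_{T_0}\le K$. Uniqueness is proved in Step 3 of the appendix. From now on $T=T_0$ and $K$ is fixed, so that $O(1)$ means a uniform bound.

\subsection{The remaining norms}
The bound on $\mathcal E_{high}$ is contained in $\cK_T\le K$ and Lemma \ref{eqs}. The bounds on $\mathcal A$ and $\ep\sigma$ follow from these and the embedding of Lemma \ref{prod}, with the exception of $\|Z_0u\|_{m-4,\infty}$. For that term, take $f=Z^\alpha Z_0\na u$ with $|\alpha|\le m-3$. Then
\[
\|f\|^2_{\Li L^2}\le\|f(0)\|^2+2\|\delta^{-1}f\|_{\Lt L^2}\|\delta\pt f\|_{\Lt L^2}=O(1).
\]
Thus $Z_0u=O(1)$ in $\Li E^{m-2}$, which suffices.

We turn to $\mathcal E_{low}$. For $s=2,3$ and $\p=\na^s$, the usual Moser inequalities give
\[
\|r_\p\|\le O(\ep^2)\|p\|_{H^s}+O(\delta^3)(1+\|u\|_{H^s}).
\]
If $u,\theta\in\Li H^s$, the transport equation \eqref{damp} propagates the $H^s$ regularity of $p$. By \eqref{ode2},
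\begin{equation}\label{Hs}
\|p\|_{\Li H^s}\le C\big(\|p(0)\|_{H^s}+\|\theta\|_{\Li H^s}\big)+O(\delta^3)(1+\|u\|_{\Li H^s}).
\end{equation}
All the following bounds are uniform in time.

By Lemmas \ref{eqs} and \ref{gradp}, $\|(u,\theta)\|_{H^2}=O(\delta^{-1})$. Since $p=\theta+\nu d$ and $\delta\|u(0)\|_{H^3}\le Y$, we also have $\|p(0)\|_{H^2}=O(\delta^{-1})$. Hence \eqref{Hs} gives $\|p\|_{H^2}=O(\delta^{-1})$. Differentiating \eqref{L} once, we get $\|u\|_{H^3}=O(\delta^{-1})$.

As $H^2$ is an algebra and $\|\pt u\|_{H^2}=\ep^{-1}\|Z_0u\|_{H^2}$, we then have $\|\rho D_tu\|_{H^2}=O(\delta^{-3})$. By \eqref{mom} and \eqref{D}, $\|\theta\|_{H^3}=O(\delta^{-3})$. Now \eqref{Hs} gives $\|p\|_{H^3}=O(\delta^{-3})$, that is, $\delta\|\sigma\|_{H^3}=O(1)$.

Finally, applying $\p_z\p_y$ and then $\p_z^2$ to \eqref{L}, we get $\|u\|_{H^4}=O(\delta^{-3})$. Theorem \ref{main} is proved.\qed

\appendix
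\section{Local existence for a fixed Mach number}
The scheme is the classical one, which solves transport equations and a linear Lam\'e system in turn; compare \cite{SV}. We include it because we need the conormal class and the slip condition.

\begin{prop}\label{local}
Fix $\ep$. Consider compatible data for which $J$ and $\rho$ are bounded above and below by positive constants, and
\[
D=|h(0)|_{H^{m+\frac12}}+\|(\sigma,u)(0)\|_{E^m}+\|\na\sigma(0)\|_{m-5,\infty}<\infty .
\]
For a time $T>0$ depending only on $\ep$, $D$ and these constants, \eqref{sys} has a unique solution with
\begin{gather*}
h\in C_T\tilde H^{m+\frac12},\qquad(\sigma,u)\in C_TE^m,\qquad\na u\in\Lt E^m\cap C_TE^{m-1},\\
\na\theta\in C_TE^{m-3},\qquad\na\sigma\in\Li\Wc{m-5}.
\end{gather*}
\end{prop}
\begin{proof}
Here $C$ may depend on $\ep$ and $D$, and $o(1)$ means $C(K)T^\vartheta$. Let $u_j,\theta_j$ be the initial time derivatives, and put
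\[
N(u,\theta)=\|u\|_{\Li E^m}+\|\na u\|_{\Lt E^m\cap\Li E^{m-1}}+\|\theta\|_{\Lt E^m\cap\Li E^{m-1}}+\|\na\theta\|_{\Li E^{m-3}} .
\]
Let $\mathcal B$ be the set of pairs with $N\le K$ and $u_3|_{z=-1}=0$, whose initial time derivatives are $u_j$ for $j\le m-1$ and $\theta_j$ for $j\le m-2$.

\emph{Step 1: $\mathcal B$ is nonempty for large $K$.} At $t=0$, \eqref{weak} and its time derivatives are elliptic systems for the $u_j$. Apply to them the argument of Lemma \ref{ell}, with \eqref{korn} in place of ellipticity, and then use \eqref{L}, \eqref{mom} and \eqref{D}. Counting spatial derivatives only, this bounds $\na u_j$ in $E^{m-j}$ for $j\le m-1$, and $\na\theta_j$ in $E^{m-1-j}$ for $j\le m-2$.

Choose $\psi\in C_c^\infty(\R^3)$ with integral $1$ and vanishing moments of orders $1,\dots,m$. Average along the flows of $\cZ$:
\[
\mathcal J_tf=\int\psi(s)\,f\circ e^{ts\cdot\cZ}\,ds .
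\]
Operators of this form are bounded on $H^2$. Both $t\cZ\mathcal J_t$ and $t\pt\mathcal J_t$ are of this form, and $\pt\mathcal J_t$ is such an operator composed with $\cZ$. Hence $Z^\alpha(t^j\mathcal J_tf)$ involves at most $(|\alpha|-j)_+$ conormal derivatives of $f$. The pair
\[
\Big(\sum_{j\le m-1}\frac{t^j}{j!}\mathcal J_tu_j,\ \sum_{j\le m-2}\frac{t^j}{j!}\mathcal J_t\theta_j\Big)
\]
therefore belongs to $\mathcal B$ if $K\ge C$.

\emph{Step 2: a map from $\mathcal B$ to itself.} Given $(u^\circ,\theta^\circ)\in\mathcal B$, solve $\pt h=u^\circ\cdot\bN$, and form $\vp$ and $b$ from $h$ and $u^\circ$. Then solve $\nu\ep^2D_tp+\gamma p=\gamma\theta^\circ$, which defines $\rho$. Finally, solve the linear parabolic problem \eqref{weak} for $u$, and put $\theta=p-\nu d$. A fixed point solves \eqref{sys}.

The transport estimate for $h$, followed by \eqref{ext} and induction on the number of time derivatives, gives $h=O(1)$ in $\Li\tilde H^{m+1/2}$. As in Section 4, $b=O(1)$ in $\Lt E^m$, and $b,\na b,\tilde b=O(1)$ in $\Li E^{m-1}$. Differentiate the equation for $p$, and bound the commutators as in Lemma \ref{com} and \eqref{rem}. For small $T$, this gives $p=O(1)$ in $\Li E^m$ and $\na p=O(1)$ in $\Li\Wc{m-5}$. After an integration in time, the norms of $A$ and $p$ in $E^{m-1}$, and of $\na A$ and $b$ in $E^{m-2}$, are at most $C+o(1)$.

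Lions's theorem for coercive time-dependent forms \cite[Chapter 3]{LiM} gives a unique $u\in C_TL^2\cap\Lt H^1$. We obtain the same regularity for $Z^\alpha u$ by induction on $|\alpha|\le m$. For a spatial field, we take difference quotients along its flow. For $\pt$, we solve the differentiated problem with initial value $u_j$; by compatibility and uniqueness, its time primitive is $\pt^{j-1}u$.

At each stage, \eqref{B} and \eqref{T} bound the commutators by lower order norms of $u$. The $L^\infty$ norms of $\na u$ and $\pt u$ are needed only for $|\alpha|\ge m-1$, and by then they are provided by \eqref{L}. Write $N=N(u,\theta)$. The commutators in the flux are $O(1)(1+N)$ in $\Li L^2$, and those in the source are $O(1)N$ in $\Lt L^2$. Hence \eqref{ipp} and \eqref{korn} give
\[
\|u\|_{\Li\Hc m}+\|\na u\|_{\Lt\Hc m}\le C+o(1)N .
\]
An integration in time gives the same bound for $\na u$ in $\Li\Hc{m-1}$. Identities \eqref{L}, \eqref{mom} and \eqref{D} hold for the linear problem, and they give this bound for the other terms of $N$. Thus $N\le C+o(1)N$. We choose $K=2C$ and then $T$ small. The initial time derivatives are preserved, by their recursive definition.

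\emph{Step 3: contraction.} Let $e$ be the distance between two inputs in the norm
\[
\|u\|_{\Li L^2\cap\Lt H^1}+\|\theta\|_{\Lt L^2}.
\]
The two surfaces differ by $o(1)e$ in $\Li H^{1/2}$, and their time derivatives differ by $O(1)e$ in $\Lt H^{-1/2}$. Hence the coefficients $A$ differ by $o(1)e$ in $\Li L^2$, and the fields $b$ by $O(1)e$ in $\Lt L^2$. Since $\na p$ is bounded, the pressures differ by $o(1)e$ in $\Li L^2$. Since $\na u$ and $\pt u$ are bounded, the energy estimate for \eqref{weak} shows that the outputs are at distance $o(1)e$.

By weak compactness, $\mathcal B$ is complete for this distance, so there is a fixed point. Its continuity in time follows from the linear theory used in Step 2. The same difference estimate proves uniqueness among solutions with $\mathcal N^\ep_{m,T}<\infty$.
\end{proof}

\end{document}
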